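\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
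\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bh}{\mathbf h}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}

\title{Spectral Fluctuations of Sparse Gram Matrices with a Variance Profile at Every Sparsity Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Gram matrices $\bS_n=\bY_n\bY_n^*$, where the entries of $\bY_n$ are independent and centered, have a variance profile, and are retained with probability $s=q^2/n$. We prove a central limit theorem for linear spectral statistics, with a deterministic centering and an explicit covariance, on the whole range $1\le q\le n^{1/2}$. The entries need only have uniformly integrable fourth powers, and the profile may be degenerate. The previous result required $q\ge n^\phi$ with $\phi>1/4$, moments of order $8+\epsilon$, and analytic test functions.

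The main step is a nonasymptotic estimate that uses only second moments: the mean of a smooth linear statistic is within $O(1)$ of its value on a weighted Galton--Watson tree, uniformly in $q$. We then expand the tree value in powers of $q^{-2}$. Given enough moments, the centering with $k$ correction terms is valid exactly when $q\gg n^{1/(4k+2)}$. In particular, the threshold for the known one-term correction is $n^{1/6}$. As an application, we approximate the outage probability of sparse MIMO channels at every sparsity level.
\end{abstract}

\section{Introduction}

Let $\bY_n=(y_{ij})$ be a $p\times n$ random matrix with entries
\begin{equation}\label{model}
y_{ij}=\frac{b_{ij}w_{ij}}{\sqrt{ns}}=\frac{b_{ij}w_{ij}}{q},
\end{equation}
where the $b_{ij}$ are Bernoulli variables with mean $s=q^2/n$ and the $w_{ij}$ are centered with variances $\sigma_{ij}^2$, all independent. A row thus retains $q^2$ entries on average. We study the linear spectral statistics (LSS) $\Tr f(\bS_n)$ of $\bS_n=\bY_n\bY_n^*$.

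In a multiple-input multiple-output (MIMO) channel, $b_{ij}$ records whether a link is available and $\sigma_{ij}^2$ is its gain. The mutual information at noise level $\rho$ is the LSS $\log\det(\bI+\bS_n/\rho)$. To compute an outage probability from a central limit theorem (CLT), one must know the mean of this statistic to a precision finer than its standard deviation. A CLT centered at the unknown expectation does not suffice.

For dense matrices this problem is well understood. Bai and Silverstein \cite{BS} treated sample covariance matrices, and Najim and Yao \cite{NY} treated non-analytic test functions. Hachem, Loubaton and Najim \cite{HLN07,HLN08} found the deterministic equivalent $\pi_n$ for a variance profile and proved a CLT for the mutual information. Entries missing with fixed probabilities are studied in \cite{LPYZ}. For sparse symmetric matrices, CLTs are known for Erd\H os--R\'enyi graphs \cite{ST10,ST12}, for heavy-tailed matrices \cite{BGM}, and, with polynomial test functions, for inhomogeneous graphs \cite{ZZ}. These sparse CLTs are centered at the expectation. At bounded degree the limiting spectrum is described by a tree recursion \cite{KSV,BL,Ven}, whose $1/n$ correction was computed nonrigorously in \cite{MPL}. Large-degree corrections for homogeneous models appear in \cite{RB,EM,Noiry} and, through corrected self-consistent equations, in \cite{HLS,HLY}.

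The closest work is that of Wang, Pan and Jiang \cite{WPJ}, who study the model \eqref{model}. They prove a CLT with deterministic centering for fixed $s$ (their Theorem 3.3), and for $s\to0$ with $q\ge n^\phi$, $\phi>1/4$ (their Corollary 3.5). They assume moments of order $8+\epsilon$, a lower bound on the column averages of the profile, and analytic test functions. The obstacle to smaller $q$ is the mean. The fluctuations have size $\sqrt n/q$, while $\pi_n$ misses the mean by an amount of order $n/q^2$.

We remove the restriction on $q$. One theorem covers
\begin{enumerate}
\item[(1)] the \emph{moderate-sparsity regime}, where $s$ is bounded below;
\item[(2)] the \emph{high-sparsity regime}, where $s\to0$ and $q\to\infty$ arbitrarily slowly;
\item[(3)] the \emph{bounded-degree regime}, where $q$ stays bounded.
\end{enumerate}

There are three contributions. First, we replace $\pi_n$ by the mean spectral measure $\pi_{n,q}$ of a weighted Galton--Watson tree, and show that it gives $\E\Tr f(\bS_n)$ up to $O(1)$ for all $n$ and $q$ (Theorem \ref{th-tree}). Second, we prove the CLT around $\pi_{n,q}$, with one covariance formula for all three regimes (Theorem \ref{th-clt}). Its moment condition cannot be weakened to bounded fourth moments. Third, we expand $\pi_{n,q}$ to every order in $q^{-2}$ and determine the exact range of each truncation (Corollary \ref{cor-thr}). This shows that the centering of \cite{WPJ} is valid for $q\gg n^{1/6}$ and in general no further.

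To prove the first result, we interpolate between two independent copies of the matrix and a diluted matrix of twice the size, and then iterate. Interpolation between system sizes is due to Guerra and Toninelli \cite{GT}; see \cite{BGT} for sparse graphs and \cite{Von} for the related view of the Bethe approximation through graph covers. For the fluctuations we use the martingale method of \cite{BS,HLN08}. As in \cite{Sh,ST12}, a variance bound then enlarges the class of test functions.

Section 2 contains the assumptions and four lemmas, Section 3 the main results, and Section 4 the application. All proofs are in the Appendix.

\section{The model and preliminaries}

\subsection{The model}

Throughout, $p/n\to c\in(0,\infty)$, and the laws of the entries may depend on $n$.

\begin{assumption}\label{a1}
The $w_{ij}$ are independent and centered, with $\E|w_{ij}|^2=\sigma_{ij}^2\le\sigma_{\max}^2$. Either they are all real, and we put $\kappa=1$, or they all satisfy $\E w_{ij}^2=0$, and we put $\kappa=0$.
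\end{assumption}

\begin{assumption}\label{a2}
The $b_{ij}$ are i.i.d.\ Bernoulli variables with mean $s=q^2/n$, independent of $(w_{ij})$, and $1\le q\le n^{1/2}$.
\end{assumption}

\begin{assumption}\label{a3}
The family $\{|w_{ij}|^4\}_{i,j,n}$ is uniformly integrable.
\end{assumption}

If $w_{ij}=\sigma_{ij}x_{ij}$ and the $x_{ij}$ have one fixed law, a finite fourth moment suffices for Assumption \ref{a3}. We need no lower bound on the profile and no convergence of it. Since $w_{ij}$ may have an atom at zero, the model also covers unequal retention probabilities of order $s$ and any $q$ bounded away from zero.

\subsection{Notations}

The letter $i$ indexes rows, $j$ indexes columns, and $a,b,c,d$ range over all $N=p+n$ indices. For $\zeta=\tau+\ii\eta\in\C^+$, put $z=\zeta^2\in\C\setminus\R^+$ and
\[
\bH=(h_{ab})=\begin{pmatrix}0&\bY_n\\ \bY_n^*&0\end{pmatrix},\qquad \bG=(\bH-\zeta)^{-1},\qquad \bV=(v_{ab})=(\E|h_{ab}|^2).
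\]
Fix $K$ such that $v_{ab}\le K/N$. The columns of $\bH$ and $\bY_n$ are $\bh_a$ and $\by_j$. The resolvents of the minors without $a$, or without $a$ and $b$, are padded with zeros and denoted by $\bG^{(a)}$ and $\bG^{(ab)}$. Products of vectors are entrywise, and a vector is identified with a diagonal matrix when needed. We write $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$ for the trace and Hilbert--Schmidt norms, $\|\cdot\|_\infty$ for the maximum norm and its operator norm, and $F^{\bS_n}$ for the empirical spectral distribution. Covariances of complex variables are bilinear. Constants $C$ do not depend on $n$ or $q$.

By \cite[Theorem 2.1]{AEK}, the equation
\begin{equation}\label{qve}
-1/m=\zeta+\bV m
\end{equation}
has a unique solution in $(\C^+)^N$, and each $m_a$ is the Stieltjes transform of a symmetric probability measure $\mu_a$ on $[-2\sqrt K,2\sqrt K]$. Fix $\Lambda$ such that $\mathcal I=[-\sqrt\Lambda,\sqrt\Lambda]$ supports every $\mu_a$ for all $n$. Let $\varpi_a$ be the image of $\mu_a$ under $x\mapsto x^2$. Then $\pi_n=p^{-1}\sum_i\varpi_i$ is the deterministic equivalent of \cite{HLN07,WPJ}. In their notation, $m_i=\zeta t_i(z)$ and $m_j=\zeta\tilde t_j(z)$. Put
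\[
\gamma_{ij}(z)=-m_im_j=-zt_i(z)\tilde t_j(z),\qquad \bA_n(z_1,z_2)=m(\zeta_1)m(\zeta_2)\bV .
\]
Thus $\bA_n$ is the $N\times N$ matrix with entries $m_a(\zeta_1)m_a(\zeta_2)v_{ab}$.

For a function $f$ on $\R^+$, let $f^\sharp(x)=f(x^2)$ and $\langle x\rangle=(1+x^2)^{1/2}$. The class $\cA_d$ consists of all $f$ with $f^\sharp\in C^d(\R)$ and
\[
\|f\|_d=\max_{l\le d}\,\sup_x\,\langle x\rangle^{l-2}\,|(f^\sharp)^{(l)}(x)|<\infty .
\]
In particular, $f\in\cA_2$ means that $(f^\sharp)''$ is continuous and bounded. The class $\cA_d$ contains $C^d_c(\R^+)$, the function $x$, and the functions $\ell_z(x)=\log(1-x/z)$.

\subsection{Preliminary results}

The first lemma concerns the stability of \eqref{qve}. Its proof uses the weight $\Im m$, as in \cite{AEK}.

\begin{lemma}\label{l-stab}
\emph{(1)} Let $\zeta_1,\zeta_2$ be at distances $d_1,d_2>0$ from $\mathcal I$, and let $M=m(\zeta_1)m(\zeta_2)$. Then $\|(\bI-M\bV)^{-1}M\|_\infty\le1/(d_1d_2)$. The series $\log\det(\bI-M\bV):=-\sum_{k\ge1}k^{-1}\Tr(M\bV)^k$ converges and has modulus at most $K/(d_1d_2)$.

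\emph{(2)} If $u\in(\C^+)^N$, $\|u\|_\infty\le1/\eta$ and $-1/u=\zeta+\bV u+e$, then $\|u-m\|_\infty\le4\|e\|_\infty/\eta^2$.
\end{lemma}

For a deterministic matrix $\bB$, let $\xi_a(\bB)=\bh_a^*\bB\bh_a-\sum_cv_{ac}B_{cc}$. Let $k_{ac}=\E|h_{ac}|^4-(2+\kappa)v_{ac}^2$. The identity \eqref{qf} below is standard; compare \cite[Lemma 2.5]{WPJ}.

\begin{lemma}\label{l-quad}
For any vector $\bh_a$ with independent centered entries of variance at most $K/N$,
\begin{equation}\label{tracebd}
\E|\bh_a^*\bB\bh_a|\le K\|\bB\|_{\rm tr}/N .
\end{equation}
Under Assumptions \ref{a1}--\ref{a3}, the family $\{q^2|\xi_a(\bB)|^2:\|\bB\|\le1\}$ is uniformly integrable, and
\begin{equation}\label{qf}
\E\,\xi_a(\bB)\xi_a(\bB')=\sum_ck_{ac}B_{cc}B'_{cc}+\sum_{c,d}v_{ac}v_{ad}B_{cd}(B'_{dc}+\kappa B'_{cd}).
\end{equation}
\end{lemma}

The next lemma replaces a bound on $\|\bS_n\|$, which is unavailable when $q$ is small.

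\begin{lemma}\label{l-var}
Under Assumptions \ref{a1}--\ref{a3}, there is a bounded function $\omega$, independent of $n$ and $q$, with $\omega(T)\to0$ as $T\to\infty$ and the following property. If $f\in\cA_2$, $T\ge1$, and $|(f^\sharp)''|$ is at most $2$ on $\R$ and at most $\delta$ on $[-T,T]$, then
\[
(q^2/p)\var\Tr f(\bS_n)\le C\delta^2+\omega(T).
\]
Also, $\var\Tr\bD\bG\le Cn/q^2$ for fixed $\zeta$ and deterministic $\bD$ with $\|\bD\|\le1$.
\end{lemma}

Finally, we use the Helffer--Sj\"ostrand formula to pass from resolvents to test functions. Let $d\ge6$, and let $\Phi$ be analytic on $\C^+$ with
\begin{equation}\label{growth}
|\Phi(\zeta)|\le C_0\,\eta^{-5}(1+\eta^{-1})^{d-6}.
\end{equation}
Fix a smooth even cutoff $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For real $f\in\cA_d$ define
\[
\tilde f(\zeta)=\chi\Big(\frac\eta{\langle\tau\rangle}\Big)\sum_{l<d}(f^\sharp)^{(l)}(\tau)\frac{(\ii\eta)^l}{l!},\qquad
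[\Phi,f]=\frac1\pi\,\Re\int_{\C^+}\bar\partial\tilde f\;\Phi\;\dd\tau\,\dd\eta .
\]
By Green's formula, the value does not depend on $\chi$ or on the admissible $d$. For a function $F$ of $z$, write $\widehat F(\zeta)=-\partial_\zeta[F(\zeta^2)]$.

\begin{lemma}\label{l-pair}
\emph{(1)} We have $|[\Phi,f]|\le CC_0\|f\|_d$. If the $\Phi_n$ satisfy \eqref{growth} uniformly and $\Phi_n(\ii\eta)\to0$ for all large $\eta$, then $[\Phi_n,f]\to0$.

\emph{(2)} If also $\Phi(\zeta)=2\zeta\int(x-\zeta^2)^{-1}\varrho(\dd x)$ for a finite signed measure $\varrho$ on $\R^+$ with finite first moment, then $[\Phi,f]=\int f\,\dd\varrho$.

\emph{(3)} Suppose that $\Phi=\widehat F$, where $F$ is analytic off $[0,\Lambda]$, real on the negative axis, and zero at infinity. Then $[\Phi,f]$ depends only on $f$ near $[0,\Lambda]$. If $f$ is analytic there, then
\[
[\Phi,f]=-\frac1{2\pi\ii}\oint f'(z)F(z)\,\dd z ,
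\]
on a positively oriented contour around $[0,\Lambda]$. In particular, $[\widehat F,\ell_z]=F(z)$ for $z<0$.
\end{lemma}

\section{Main results}

\subsection{The deterministic equivalent}

Let $\mathcal T_a$ be the following random weighted tree, whose root has type $a$. A vertex of row type $i$ has a Poisson$(s)$ number of children of each column type $j$. A vertex of column type $j$ has a Poisson$(s)$ number of children of each row type $i$. An edge between types $i$ and $j$ carries a copy of $w_{ij}/q$. All these variables are independent.

Cut the tree at depth $R$. As $R\to\infty$, the spectral measure at the root converges almost surely to a symmetric probability measure (Appendix \ref{s-tree}). Its Stieltjes transform $g_a$ satisfies
\begin{equation}\label{rde}
g_a(\zeta)=-\Big(\zeta+\sum_{x}|h_x|^2g_{x}(\zeta)\Big)^{-1}.
\end{equation}
Here $x$ runs over the children of the root, $h_x$ is the edge weight, and $g_x$ belongs to the subtree at $x$. Define the deterministic probability measure $\pi_{n,q}$ on $\R^+$ by
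\[
\zeta\int\frac{\pi_{n,q}(\dd x)}{x-\zeta^2}=\frac1p\sum_{i=1}^p\E g_i(\zeta).
\]

\begin{theorem}\label{th-tree}
Under Assumptions \ref{a1} and \ref{a2}, for all $n$, $q$ and $f\in\cA_8$,
\[
\Big|\E\Tr f(\bS_n)-p\int f\,\dd\pi_{n,q}\Big|\le C\|f\|_8 ,
\]
where $C$ depends only on $K$.
\end{theorem}

\begin{remark}
Only second moments are used, and the entries need not be symmetric. The order $O(1)$ is attained when $s$ is fixed, by Theorem \ref{th-clt}(2). The underlying estimate, Proposition \ref{p-main}, also applies to Hermitian matrices without bipartite structure.
\end{remark}

\subsection{CLT at every sparsity level}

Define
\[
L^c(f)=\sqrt p\,q\int f\,\dd(F^{\bS_n}-\pi_{n,q}),\qquad \nu_n(f_1,f_2)=\cov\big(L^c(f_1),L^c(f_2)\big).
\]
The covariance involves two correlated trees. For $\theta\in[0,1]$, grow a tree as above with $s$ replaced by $(2-\theta)s$. Mark its edges independently as common, first or second, with probabilities proportional to $\theta$, $1-\theta$ and $1-\theta$. The component of the root formed by the common and first edges is a copy of $\mathcal T_a$. So is the component formed by the common and second edges. Denote their transforms by $g_a$ and $g_a^\theta$. Take these pairs independent for different $a$ and independent of $(w_{ij})$, and put $\Gamma_{ij}(z)=-g_ig_j$ and $\Gamma^\theta_{ij}(z)=-g_i^\theta g_j^\theta$. Let
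\begin{align}
\mathscr E_n(z)={}&\frac\kappa2\log\det\big(\bI-\bA_n(z,z)\big)+\frac{2+\kappa}{2n^2}\sum_{i,j}\sigma_{ij}^4\gamma_{ij}(z)^2,\label{En}\\
\mathscr V_n(z_1,z_2)={}&\frac{q^4}{pn}\sum_{i,j}\int_0^1\E\Big[\log\Big(1+\frac{|w_{ij}|^2}{q^2}\Gamma_{ij}(z_1)\Big)\log\Big(1+\frac{|w_{ij}|^2}{q^2}\Gamma^\theta_{ij}(z_2)\Big)\Big]\dd\theta\notag\\
&-\frac{(2+\kappa)s}{pn}\sum_{i,j}\sigma_{ij}^4\gamma_{ij}(z_1)\gamma_{ij}(z_2)-\frac{(1+\kappa)q^2}{p}\log\det\big(\bI-\bA_n(z_1,z_2)\big).\label{Vn}
\end{align}
The last two terms of $\mathscr V_n$ are $O(s)$.

\begin{theorem}\label{th-clt}
Suppose that Assumptions \ref{a1}--\ref{a3} hold, with an arbitrary sequence $q\in[1,n^{1/2}]$.
\begin{enumerate}
\item[(1)] For real $f\in\cA_2$, the variance $\nu_n(f,f)$ is bounded, and for every $t\in\R$,
\[
\E e^{\ii t(L^c(f)-\E L^c(f))}-e^{-t^2\nu_n(f,f)/2}\to0 .
\]
By linearity, finitely many such statistics are jointly asymptotically Gaussian.
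\item[(2)] For real $f\in\cA_8$,
\[
\E L^c(f)=\frac q{\sqrt p}\,[\widehat{\mathscr E}_n,f]+o(1).
\]
This is bounded, and it tends to zero if $s\to0$.
\item[(3)] For $z_1,z_2\in\C\setminus\R^+$,
\[
\nu_n(\ell_{z_1},\ell_{z_2})=\mathscr V_n(z_1,z_2)+o(1).
\]
Every subsequence has a further subsequence along which $\mathscr V_n$ has a pointwise limit $\mathscr V$. Along it, $\nu_n(f_1,f_2)\to\nu(f_1,f_2)$ for all $f_1,f_2\in\cA_2$. The limit $\nu$ is the unique bilinear form that vanishes on constants, satisfies $\nu(\ell_{z_1},\ell_{z_2})=\mathscr V(z_1,z_2)$, and is continuous under bounded, locally uniform convergence of $(f^\sharp)''$.
\end{enumerate}
\end{theorem}

\begin{remark}
Bounded fourth moments are not enough, at any sparsity level. Let $w_{ij}$ be symmetric, with $|w_{ij}|^2=\sqrt p\,q$ with probability $1/(pq^2)$ and $|w_{ij}|=1$ otherwise. Then $\E|w_{ij}|^4\le2$. The number of retained large entries is asymptotically Poisson$(1)$, and each adds $1+o(1)$ to $(q/\sqrt p)\Tr\bS_n$. Hence the limit for $f(x)=x$ has a Poisson component.
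\end{remark}

\begin{remark}
We do not claim that the smoothness assumptions are optimal. We have not proved part (2) for all $f\in\cA_2$. For Erd\H os--R\'enyi graphs centered at the expectation, \cite{ST12} allows Sobolev regularity above $3/2$, which is weaker than that of $\cA_2$. We impose conditions on the whole half-line because $\|\bS_n\|$ may diverge. If $\|\bS_n\|\le\Lambda$ with probability tending to one, only the values of $f$ near $[0,\Lambda]$ matter in Corollary \ref{cor-thr} below.
\end{remark}

\subsection{CLT in the moderate- and high-sparsity regimes}

When $q\to\infty$, the trees can be removed from the formulas. For the covariance, put
\[
\mathscr V_n^0(z_1,z_2)=\frac{q^2}{p}\Big\{\sum_{i,j}k_{ij}\gamma_{ij}(z_1)\gamma_{ij}(z_2)-(1+\kappa)\log\det\big(\bI-\bA_n(z_1,z_2)\big)\Big\},
\]
and note that $q^2k_{ij}=n^{-1}\{\E|w_{ij}|^4-(2+\kappa)s\sigma_{ij}^4\}$.

\begin{corollary}\label{cor-cov}
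Suppose that Assumptions \ref{a1}--\ref{a3} hold and $q\to\infty$. If $f_1,f_2\in\cA_2$ are analytic near $[0,\Lambda]$, then
\[
\nu_n(f_1,f_2)=-\frac1{4\pi^2}\oint\!\!\oint f_1'(z_1)f_2'(z_2)\mathscr V^0_n(z_1,z_2)\,\dd z_1\dd z_2+o(1).
\]
If also $s\to0$, then for all $f_1,f_2\in\cA_2$,
\[
\nu_n(f_1,f_2)=\frac1{pn}\sum_{i,j}\E|w_{ij}|^4\,\alpha_{ij}(f_1)\alpha_{ij}(f_2)+o(1),\quad
\alpha_{ij}(f)=\iint\frac{xf'(x)-yf'(y)}{x-y}\,\varpi_i(\dd x)\varpi_j(\dd y).
\]
\end{corollary}

For the centering, let $\varepsilon=q^{-2}$. Let $\bV_l$ be the symmetric $N\times N$ matrix with entries $\E|w_{ij}|^{2l}/n$ at $(i,j)$ and $(j,i)$ and zeros elsewhere, so that $\bV_1=\bV$. Consider the following system for vectors $x^{(l)}$, $l\ge1$, in which $\bar l=l_1+\dots+l_\beta$:
\begin{equation}\label{formal}
u=\frac{-1}{\zeta+\bV x^{(1)}},\qquad
x^{(l)}=u^l+\sum_{\beta\ge1}\frac1{\beta!}\sum_{l_1,\dots,l_\beta\ge2}\frac{(l+\bar l-1)!}{(l-1)!}\,u^{l+\bar l}\prod_{\alpha=1}^\beta\frac{\varepsilon^{l_\alpha-1}\bV_{l_\alpha}x^{(l_\alpha)}}{l_\alpha!}.
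\end{equation}
Its first terms are
\begin{align*}
x^{(1)}&=u+\varepsilon u^3\bV_2x^{(2)}+\varepsilon^2\{u^4\bV_3x^{(3)}+3u^5(\bV_2x^{(2)})^2\}+\cdots,\\
x^{(2)}&=u^2+3\varepsilon u^4\bV_2x^{(2)}+\cdots.
\end{align*}
The system has a unique formal solution $x^{(l)}=m^l+\sum_{r\ge1}\varepsilon^rx^{(l)}_r$. Indeed, $x_r^{(1)}$ is obtained from the coefficients of lower order by one application of $(\bI-m^2\bV)^{-1}$, and the other $x^{(l)}_r$ then follow. Only $\bV_1,\dots,\bV_{r+1}$ enter at order $r$. Define
\[
\Phi_{n,r}=\sum_a\big(x^{(1)}_r\big)_a,\qquad \pi_n^{(r)}(f)=p^{-1}[\Phi_{n,r},f].
\]

\begin{theorem}\label{th-exp}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, that $\{|w_{ij}|^{2k+2}\}$ is uniformly integrable for some $k\ge1$, and that $q\to\infty$. There is $d(k)\ge8$ such that for real $f\in\cA_{d(k)}$,
\[
\int f\,\dd\pi_{n,q}=\int f\,\dd\pi_n+\sum_{r=1}^kq^{-2r}\pi_n^{(r)}(f)+o(q^{-2k}).
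\]
Each $\pi_n^{(r)}(f)$ is bounded in $n$ and depends only on $f$ near $[0,\Lambda]$. We have $\Phi_{n,1}=\widehat F_{n,1}$, where
\[
F_{n,1}(z)=-\frac1{2n}\sum_{i,j}\E|w_{ij}|^4\gamma_{ij}(z)^2 .
\]
If $f(x)=x^{r+1}$ near $[0,\Lambda]$, then $\pi_n^{(r)}(f)=(pn)^{-1}\sum_{i,j}\E|w_{ij}|^{2r+2}$.
\end{theorem}

The statistic with $k\ge0$ correction terms is
\[
L^{c,k}(f)=\sqrt p\,q\Big\{\int f\,\dd(F^{\bS_n}-\pi_n)-\sum_{r=1}^kq^{-2r}\pi_n^{(r)}(f)\Big\}.
\]
Theorems \ref{th-clt} and \ref{th-exp} immediately give its range of validity.

\begin{corollary}\label{cor-thr}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, that $\{|w_{ij}|^{2k+4}\}$ is uniformly integrable, and that $q\to\infty$. For real $f\in\cA_{d(k+1)}$,
\[
L^{c,k}(f)=L^c(f)+\frac{\sqrt p}{q^{2k+1}}\big\{\pi_n^{(k+1)}(f)+o(1)\big\},
\]
where the $o(1)$ is deterministic. Consequently:
\begin{enumerate}
\item[(1)] If $q\gg n^{1/(4k+2)}$, then $L^{c,k}(f)$ obeys the same CLT as $L^c(f)$.
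\item[(2)] If $q\asymp n^{1/(4k+2)}$, it obeys this CLT with the mean shifted by $\sqrt p\,q^{-2k-1}\pi_n^{(k+1)}(f)$.
\item[(3)] If $q\ll n^{1/(4k+2)}$ and $\liminf(pn)^{-1}\sum_{i,j}\sigma_{ij}^2>0$, then $L^{c,k}(f)\to\infty$ in probability when $f(x)=x^{k+2}$ near $[0,\Lambda]$.
\end{enumerate}
\end{corollary}

\begin{remark}
Case (2) with $k=0$ is the setting of \cite[Theorem 3.3]{WPJ}, now under a fourth-moment condition. The statistic $L^{c,1}$ is the corrected statistic of \cite[Corollary 3.5]{WPJ}: eliminating the row indices from $x_1^{(1)}=(\bI-m^2\bV)^{-1}m^3\bV_2m^2$ gives their linear system. Remark 3.6 of that paper attributes the restriction $\phi>1/4$ to a bias of order $\sqrt n/q^2$. Corollary \ref{cor-thr} shows that the bias is in fact of order $\sqrt n/q^3$, so that it vanishes at $q\asymp n^{1/4}$. In their simulation $\sqrt p/q^3$ lies between $0.2$ and $0.6$, which is consistent with the drift they observe.
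\end{remark}

\section{Application to outage probability in sparse MIMO channels}

Let $\bY_n$ be the channel matrix and $\rho>0$ the noise variance. The mutual information is $\mathrm{MI}=\log\det(\bI+\bS_n/\rho)=\Tr\ell_{-\rho}(\bS_n)$. Its centering can be computed from \eqref{rde} at the single point $\zeta=\ii\sqrt\rho$, by a formula of Bethe type:
\[
B_n=-\sum_a\E\log(-\zeta g_a)-s\sum_{i,j}\E\log\big(1+q^{-2}|w_{ij}|^2\Gamma_{ij}(-\rho)\big).
\]

\begin{theorem}\label{th-mi}
Suppose that Assumptions \ref{a1}--\ref{a3} hold and $\liminf(pn)^{-1}\sum_{i,j}\sigma_{ij}^2>0$. Then $B_n=p\int\ell_{-\rho}\,\dd\pi_{n,q}$ and $\liminf\mathscr V_n(-\rho,-\rho)>0$. With $Z$ standard normal,
\[
\sup_{R\in\R}\Big|\mathbb P(\mathrm{MI}<R)-\mathbb P\Big(Z<\frac{q\{R-B_n-\mathscr E_n(-\rho)\}}{\sqrt{p\,\mathscr V_n(-\rho,-\rho)}}\Big)\Big|\to0 .
\]
\end{theorem}

In particular, the approximation applies when each antenna has a bounded mean number of links.

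\appendix
\section{Proofs}

Put $\eta_0=\max(1,\sqrt{2K})$ and $A_a=-1/G_{aa}=\zeta+\bh_a^*\bG^{(a)}\bh_a$. We repeatedly use that $\bG-\bG^{(a)}$ has rank one, and hence trace norm at most $2/\eta$.

\subsection{Proofs of Lemmas \ref{l-stab}--\ref{l-pair}}

\begin{proof}[Proof of Lemma \ref{l-stab}]
Let $\vartheta_a(\zeta)=\int|x-\zeta|^{-2}\mu_a(\dd x)$. The imaginary part of \eqref{qve} gives $\vartheta=|m|^2(1+\bV\vartheta)$, and this extends to $\C\setminus\mathcal I$ by continuity. By Cauchy--Schwarz, $\bar\vartheta=(\vartheta(\zeta_1)\vartheta(\zeta_2))^{1/2}$ satisfies $|M|(1+\bV\bar\vartheta)\le\bar\vartheta$. Iterating,
\[
\sum_{k\ge0}(|M|\bV)^k|M|\mathbf 1\le\bar\vartheta\le(d_1d_2)^{-1}\mathbf 1 .
\]
Since $\Tr(|M|\bV)^{k+1}\le(K/N)\,\mathbf 1^T(|M|\bV)^k|M|\mathbf 1$, part (1) follows.

Part (2) is trivial if $\|e\|_\infty\ge\eta/2$. Otherwise $\vartheta'=2\Im u/\eta$ satisfies $|u|^2(1+\bV\vartheta')\le\vartheta'\le2/\eta^2$. Apply the same argument with $M=um$ to the identity $u-m=M(\bV(u-m)+e)$.
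\end{proof}

\begin{proof}[Proof of Lemma \ref{l-quad}]
The singular value decomposition and Cauchy--Schwarz give \eqref{tracebd}. Expanding the product gives \eqref{qf}.

For uniform integrability, recall that martingale differences satisfy $\|\sum D_k\|_{L^4}^2\le C\sum\|D_k\|_{L^4}^2$. Applied twice, this bounds the squared $L^4$ norm of the off-diagonal part of $\xi_a$ by $C\|\bB\|_{\rm HS}^2\max_c\E|h_{ac}|^4\le Cq^{-2}$. In the diagonal part, split each $|h_{ac}|^2$ according to whether the corresponding $|w_{ij}|$ exceeds $T$, and center both pieces. The bounded pieces have a sum with fourth moment at most $C_Tq^{-4}$. The other pieces have a sum with second moment at most $Cq^{-2}\sup\E|w_{ij}|^4I(|w_{ij}|>T)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-var}]
Let $\varphi=f^\sharp$, so that $\varphi'(0)=0$ and $2\Tr f(\bS_n)=\Tr\varphi(\bH)+\text{const}$. Fix $(i,j)$, write $y=y_{ij}$, and let $\bH_0$ be $\bH$ with this entry set to zero. Put $\bE=\bH-\bH_0$ and $\bH_t=\bH_0+t\bE$. Let $\bH'=\bH_0+\bE'$ be built from an independent copy $y'$ of $y$. Then
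\begin{equation}\label{es}
|\Tr\varphi(\bH)-\Tr\varphi(\bH_0)|=\Big|\int_0^1\Tr\varphi'(\bH_t)\bE\,\dd t\Big|\le2|y|\Big(|\varphi'(\bH')_{ij}|+\sup_t\|\varphi'(\bH_t)-\varphi'(\bH')\|_{\rm HS}\Big).
\end{equation}
In the eigenbases of $\bH_t$ and $\bH'$, the entries of $\varphi'(\bH_t)-\varphi'(\bH')$ are those of $t\bE-\bE'$ multiplied by divided differences of $\varphi'$. The square of the divided difference at $(\lambda,\lambda')$ is at most $\min\{4,\delta^2+4(\lambda^2+\lambda'^2)/T^2\}$. Hence
\[
\|\varphi'(\bH_t)-\varphi'(\bH')\|_{\rm HS}^2\le C(|y|^2+|y'|^2)\{\delta^2+\min(1,Z/T^2)\},
\]
where $Z$ is $|y|^2+|y'|^2$ plus the squared norms of columns $i$ and $j$ of $\bH_0$. Since $Z$ is symmetric in $y,y'$ and $q\ge1$, the second term in \eqref{es} has second moment at most
\[
\frac C{nq^2}\Big\{\delta^2+T^{-2}+\E|w_{ij}|^4\min(1,|w_{ij}|^2/T^2)\Big\}.
\]
The matrix $\bH'$ is independent of $y$ and has the law of $\bH$. So the second moments of the first term sum over $(i,j)$ to at most $CN^{-1}\E\Tr\varphi'(\bH)^2$. This is at most $C(\delta^2+T^{-2})$, because $\varphi'(x)^2\le\delta^2x^2+4x^4/T^2$ and $\E\Tr\bH^4\le CN$. The Efron--Stein inequality gives the first claim.

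For the second claim, let $\bG_0$ and $\bG'$ be the resolvents of $\bH_0$ and $\bH'$. Then
\[
\Tr\bD(\bG-\bG_0)=-\Tr(\bG'\bD\bG'\bE)+O\big(|y|(|y|+|y'|)\big).
\]
Efron--Stein bounds the variance by $CN^{-1}\E\|\bG\bD\bG\|^2_{\rm HS}+C\sum\E|y_{ij}|^4\le Cn/q^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-pair}]
We have $|\bar\partial\tilde f|\le C\|f\|_d\langle\tau\rangle^{2-d}\eta^{d-1}I(\eta\le2\langle\tau\rangle)$. By \eqref{growth}, the integral of $|\bar\partial\tilde f\,\Phi|$ over $\eta$ is at most $CC_0\|f\|_d\langle\tau\rangle^{-3}$. Vitali's theorem and dominated convergence complete (1).

For compactly supported $f$, part (2) is the formula $f^\sharp(x)=\pi^{-1}\int_\C\bar\partial\tilde f(\zeta)(x-\zeta)^{-1}\dd\tau\dd\eta$. Part (3) is then Green's formula, which for $f$ analytic near $[0,\Lambda]$ gives $[\Phi,f]=-(4\pi\ii)^{-1}\oint f^\sharp\Phi\,\dd\zeta$ around $\mathcal I$. For general $f$, replace $f^\sharp$ by $f^\sharp\chi(\cdot/T)$. The norms $\|\cdot\|_d$ stay bounded as $T\to\infty$, and dominated convergence applies.
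\end{proof}

\subsection{The tree}\label{s-tree}

In this subsection and in Proposition \ref{p-main}, $\bH$ may be any $N\times N$ Hermitian matrix with zero diagonal and independent centered entries above the diagonal, such that $\E|h_{ab}|^2\le K/N$. In $\mathcal T_a$, a vertex of type $b$ then has a Poisson$(1)$ number of children of each type $c$, with weights distributed as $h_{bc}$. For the model \eqref{model}, this is the tree of Section 3.1 up to edges of weight zero.

Let $W_R$ be the sum, over the vertices $x$ of depth $R$, of the product of $|h|^2/\eta_0^2$ along the path from the root to $x$. Then $\E W_R\le2^{-R}$.

Take a finite weighted graph whose ball of radius $R+1$ about $a$ agrees with that of $\mathcal T_a$. Let $\bG$ be its resolvent, $\bG^R$ the resolvent of the ball of radius $R$, and $\mathbf P$ the block of weights leaving that ball. Schur's formula gives $G_{aa}-G^R_{aa}=(\bG^R\mathbf P^*\bG\mathbf P\bG^R)_{aa}$. If $x$ has depth $R$, then $G^R_{ax}$ and $G^R_{xa}$ are, up to sign, products of the weights on the path and of $R+1$ diagonal resolvent entries. Each vertex of depth $R+1$ has a single parent. Therefore
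\begin{equation}\label{local}
|G_{aa}-G^R_{aa}|\le W_{R+1}\qquad(\eta\ge\eta_0).
\end{equation}

Applied to deeper truncations of $\mathcal T_a$, this shows that $G^R_{aa}$ converges almost surely for $\eta\ge\eta_0$. The root spectral measures are symmetric and have a common second moment, whose expectation is at most $K$. Hence they converge weakly. This defines $g_a$, and \eqref{rde} follows in the limit. In the situation of \eqref{local}, we obtain $|G_{aa}-g_a|\le2W_{R+1}$.

We also use the standard exploration coupling. Suppose that each edge of a random graph is present independently with probability at most $\delta$, and that the mean degrees are bounded. Explore the balls of a fixed radius about one or two vertices, breadth first. At each vertex, replacing the Bernoulli indicators by Poisson variables costs $O(\delta)$ in total variation. An edge to a vertex already seen has probability at most $\delta$ times the number of such vertices, and this number has a bounded second moment. So the balls can be coupled with independent trees, with failure probability $O(\delta)$.

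\subsection{Proof of Theorem \ref{th-tree}}\label{s-main}

\begin{proposition}\label{p-main}
There is an absolute constant $C$ such that, for all $\zeta\in\C^+$,
\[
\Big|\E\Tr\bG(\zeta)-\sum_a\E g_a(\zeta)\Big|\le C\big(K^2\eta^{-5}+K^3\eta^{-7}\big).
\]
\end{proposition}

\begin{proof}
Let $L(\bH)=\Tr\log(\zeta-\bH)$, so that $\partial_\zeta L=-\Tr\bG$. Put $\mathcal R=K^2\eta^{-4}+K^3\eta^{-6}$.

\emph{Step 1: adding one edge.} Fix $a\ne b$. Let $\Delta_{ab}(y)$ be the change in $L$ when the entry $h_{ab}$ goes from $0$ to $y$. Let $y$ be centered and independent of $\bH$, with $\E|y|^2\le K/N$. We claim that
\begin{equation}\label{edge}
\E\Delta_{ab}(y)=\E\phi_0(A_a,A_b^\circ)+O(\mathcal R/N^2),\qquad \phi_0(\alpha,\beta)=-\E\int_0^{|y|^2}\frac{\dd r}{\alpha\beta-r},
\end{equation}
where $A_b^\circ$ has the law of $A_b$ and is independent of $A_a$.

Define
\[
\mathbf Z=\begin{pmatrix}\alpha&X\\ \tilde X&\beta\end{pmatrix}=\zeta\bI_2+(\bh_a,\bh_b)^*\bG^{(ab)}(\bh_a,\bh_b),\qquad \bE=\begin{pmatrix}0&y\\ \bar y&0\end{pmatrix}.
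\]
Then $\Im\mathbf Z\ge\eta$. Schur's formula gives
\begin{equation}\label{Delta}
\Delta_{ab}(y)=-\int_0^1\Tr(\mathbf Z-t\bE)^{-1}\bE\,\dd t=-\Tr\mathbf Z^{-1}\bE-\int_0^1(1-t)\Tr\big[(\mathbf Z-t\bE)^{-1}\bE\big]^2\dd t .
\end{equation}
Averaging over $y$ removes the linear term. The average is thus an analytic function of $\mathbf Z$ whose second derivatives are $O(K\eta^{-4}/N)$ on the convex set $\{\Im\mathbf Z\ge\eta\}$. Expand it about the diagonal part of $\mathbf Z$. Since $\Delta_{ab}$ is a branch of $\log\{\det(\mathbf Z-\bE)/\det\mathbf Z\}$, we get
\[
\E_y\Delta_{ab}=\phi_0(\alpha,\beta)+X\,\E_y\frac{\bar y}{\alpha\beta-|y|^2}+\tilde X\,\E_y\frac{y}{\alpha\beta-|y|^2}+O\Big(\frac{K(|X|^2+|\tilde X|^2)}{N\eta^4}\Big).
\]
Given the minor, the relevant parts of $\bh_a$ and $\bh_b$ are independent. Hence
\begin{equation}\label{Xbd}
\E|X|^2,\ \E|\tilde X|^2\le K^2/(N\eta^2),
\end{equation}
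and the remainder has expectation $O(\mathcal R/N^2)$.

For the other terms we separate the variables. If $\Im\alpha,\Im\beta\ge\eta$ and $r\ge0$, then
\begin{equation}\label{lap}
\frac1{\alpha\beta-r}=-\ii\int_0^\infty\alpha^{-1}e^{-\ii tr/\alpha}\,e^{\ii t\beta}\,\dd t,\qquad |e^{-\ii tr/\alpha}|\le1,\quad|e^{\ii t\beta}|\le e^{-t\eta}.
\end{equation}

\emph{The linear terms.} Since $\E y=0$, the coefficient of $X$ equals $\int_0^\infty\psi_t(\alpha)e^{\ii t\beta}\dd t$, where
\[
\psi_t(\alpha)=-\ii\alpha^{-1}\E_y\,\bar y\,\big(e^{-\ii t|y|^2/\alpha}-1\big),\qquad|\psi_t|\le(K/N)\sqrt{2t}\,\eta^{-3/2}.
\]
For the bound we used $|e^{-\ii tr/\alpha}-1|\le\min(2,tr/\eta)\le\sqrt{2tr/\eta}$. Conditionally on the minor,
\[
\E\big[X\psi_t(\alpha)e^{\ii t\beta}\big]=\E[\psi_t(\alpha)\bh_a^*]\;\bG^{(ab)}\;\E[\bh_be^{\ii t\beta}],
\]
where only the coordinates outside $\{a,b\}$ enter. The coordinates of $\bh_a$ are orthogonal in $L^2$, and so are those of $\bh_b$. By Bessel's inequality, the two vectors have norms at most $\sqrt{K/N}\sup|\psi_t|$ and $\sqrt{K/N}\,e^{-t\eta}$. Integrating over $t$ bounds the expectation of the term in $X$ by $CK^2\eta^{-4}/N^2$. The term in $\tilde X$ is treated in the same way.

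\emph{The constant term.} By \eqref{lap}, $\phi_0=\int_0^\infty\psi^0_t(\alpha)e^{\ii t\beta}\dd t$, where $|\psi_t^0(\alpha)|\le K/(N\Im\alpha)$ on $\C^+$. By Cauchy's estimate, $\psi_t^0$ has Lipschitz constant at most $4K/(N\eta^2)$ on $\{\Im\alpha\ge\eta\}$. There, $e^{\ii t\beta}$ has Lipschitz constant at most $te^{-t\eta}$.

Let $\psi$ have Lipschitz constant $\lambda$, and let $U$ be the conditional expectation of $\psi(\alpha)$ given the minor. Resampling the entries above the diagonal in one column of the minor changes $\bG^{(ab)}$ by at most $4/\eta$ in trace norm. By \eqref{tracebd}, it changes $U$ by at most $4\lambda K/(N\eta)$. Efron--Stein gives $\var U\le8\lambda^2K^2/(N\eta^2)$. The same holds for functions of $\beta$. Since $\alpha$ and $\beta$ are conditionally independent,
\[
\big|\cov\big(\psi^0_t(\alpha),e^{\ii t\beta}\big)\big|\le CK^3N^{-2}\eta^{-4}\,te^{-t\eta}.
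\]
Moreover, $A_a-\alpha=\bh_a^*(\bG^{(a)}-\bG^{(ab)})\bh_a$, so $\E|A_a-\alpha|\le2K/(N\eta)$ by \eqref{tracebd}. The same bound holds for $A_b-\beta$. Replace $\alpha,\beta$ by $A_a,A_b$ in the product $\E\psi_t^0(\alpha)\,\E e^{\ii t\beta}$ and integrate over $t$. The total error is $O(\mathcal R/N^2)$, which proves \eqref{edge}.

\emph{Step 2: doubling.} For $\theta\in[0,1]$, let $\bH_\theta$ be the Hermitian matrix indexed by pairs $(a,e)$, $e=\pm1$, with the following independent entries. The entry at $((a,e),(b,e'))$ is a copy of $h_{ab}$ with probability $(1+\theta ee')/2$, and is zero otherwise. Thus $\bH_1$ is the direct sum of two independent copies of $\bH$. The mean $\E L(\bH_\theta)$ is affine in each of these probabilities, so
\[
\frac{\dd}{\dd\theta}\E L(\bH_\theta)=\frac12\sum_{a<b}\sum_{e,e'=\pm1}ee'\;\E\Delta_{(a,e),(b,e')}(y),
\]
where $y$ is an independent copy of $h_{ab}$.

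Apply \eqref{edge} to $\bH_\theta$, with $2N$ and $2K$ in place of $N$ and $K$. The function $\phi_0$ depends only on $(a,b)$. Reversing all signs preserves the law of $\bH_\theta$, so the law of $A_{(a,e)}$ does not depend on $e$. The main terms therefore cancel in the sum over $e,e'$. We obtain $|\E L(\bH_0)-2\E L(\bH)|\le C\mathcal R$. By Cauchy's estimate, the corresponding difference of mean resolvent traces is at most $C\mathcal R/\eta$.

\emph{Step 3: iteration.} Let $\bH^{[k]}$ have $k$ copies of each index, with independent entries. An entry between copies of $a$ and $b$ is a copy of $h_{ab}$ with probability $1/k$, and is zero otherwise. This matrix has size $kN$ and variances at most $K/(kN)$, so the constant $K$ is unchanged. Step 2 applied to $\bH^{[k]}$ produces $\bH^{[2k]}$. Thus $T_k=k^{-1}\E\Tr(\bH^{[k]}-\zeta)^{-1}$ satisfies
\[
|T_{2k}-T_k|\le C\mathcal R/(k\eta).
\]
As $k\to\infty$ with $N$ fixed, the exploration coupling and \eqref{local} show that the mean diagonal resolvent entry at a copy of $a$ tends to $\E g_a$ for $\eta\ge\eta_0$. By Vitali's theorem, this holds on all of $\C^+$. Sum the last display over $k=1,2,4,\dots$
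\end{proof}

For the model \eqref{model}, we have the identity
\begin{equation}\label{sides}
\sum_i(G_{ii}+1/\zeta)=\sum_j(G_{jj}+1/\zeta).
\end{equation}
It passes to $(\E g_a)$ through the matrices $\bH^{[k]}$, and it holds for $m$ by \eqref{qve}. Hence
\[
\Phi_n:=\E\Tr\bG-\sum_a\E g_a=2\zeta\int\frac{\varrho(\dd x)}{x-\zeta^2},\qquad\varrho=p(\E F^{\bS_n}-\pi_{n,q}).
\]
Proposition \ref{p-main} gives \eqref{growth} with $d=8$, and Lemma \ref{l-pair} proves Theorem \ref{th-tree}. \qed

\subsection{Proofs of Theorem \ref{th-clt} and Corollary \ref{cor-cov}}

By passing to subsequences, we may assume that $q$ is bounded or that $q\to\infty$. In Steps 1--4 all spectral parameters are fixed and have the form $\zeta=\ii\sqrt\rho$ with $\rho\ge\eta_0^2$.

\emph{Step 1: Gaussianity for the functions $\ell_{-\rho}$.} Let $\E_j$ denote conditional expectation given $\by_1,\dots,\by_j$, and let $\bQ_j=(\bS_n-\by_j\by_j^*+\rho)^{-1}$. Then $\Tr\ell_{-\rho}(\bS_n)$ minus its mean equals $\sum_jD_j(\rho)$, where
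\[
D_j(\rho)=(\E_j-\E_{j-1})\log(1+\by_j^*\bQ_j\by_j),\qquad|D_j|\le(\E_j+\E_{j-1})|\xi_j(\bQ_j)|.
\]
By Lemma \ref{l-quad}, $\{q^2D_j^2\}$ is uniformly integrable. This gives the Lindeberg condition for the differences $qD_j/\sqrt p$.

For deterministic $0\le\bB,\bB'\le\bI$, put
\[
\Psi_j(\bB,\bB')=q^2\cov\big(\log(1+\by_j^*\bB\by_j),\log(1+\by_j^*\bB'\by_j)\big).
\]
Let $\bQ_j'$ be built from the same first $j-1$ columns and independent copies of the later ones. Then
\[
q^2\E_{j-1}D_j(\rho_1)D_j(\rho_2)=\E_{j-1}\Psi_j\big(\bQ_j(\rho_1),\bQ_j'(\rho_2)\big).
\]
We claim that, up to a uniform $o(1)$, the function $\Psi_j$ is $C/n$-Lipschitz in each argument for the trace norm.

If $q$ is bounded, this follows from $\E|\mathbf x^*\by_j|^2(1+\|\by_j\|^2)\le C\|\mathbf x\|^2/n$ for deterministic $\mathbf x$. If $q\to\infty$, linearize each logarithm about the mean of its argument. The error is at most $\min(2|\xi_j|,\xi_j^2)$, which is $o(1/q)$ in $L^2$ by Lemma \ref{l-quad}. Thus
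\begin{equation}\label{Psi}
\Psi_j(\bB,\bB')=\frac{q^2\,\E\xi_j(\bB)\xi_j(\bB')}{(1+\sum_iv_{ij}B_{ii})(1+\sum_iv_{ij}B'_{ii})}+o(1),
\end{equation}
and the claim follows from \eqref{qf}.

Resampling one column changes $\bQ_j$ and $\bQ_j'$ by $O(1)$ in trace norm. By Efron--Stein, $\var\Psi_j(\bQ_j,\bQ_j')\to0$ uniformly in $j$. So the sum of the conditional covariances differs from its mean by $o(1)$ in $L^2$. Together with the Lindeberg condition, this is the hypothesis of the martingale CLT \cite[Corollary 3.1]{HH}, along any subsequence on which the variance converges. Part (1) follows for real linear combinations of the $\ell_{-\rho}$.

\emph{Step 2: the covariance for bounded $q$.} Let $\bH^\theta$ keep each $y_{ij}$ with probability $\theta$ and resample it otherwise. Differentiate $\E[L(\bH;\zeta_1)L(\bH^\theta;\zeta_2)]$ in $\theta$. This gives
\[
\cov\big(L(\bH;\zeta_1),L(\bH;\zeta_2)\big)=\int_0^1\sum_{i,j}\E\cov_y\big(\Delta_{ij}(y),\Delta^\theta_{ij}(y)\big)\,\dd\theta,
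\]
where $y$ is an independent copy of $y_{ij}$ and $\Delta_{ij}^\theta$ refers to $(\bH^\theta,\zeta_2)$. By \eqref{Delta}, $|\Delta_{ij}(y)|\le2|y|$. So each summand equals $s\,\E[\Delta_{ij}(w/q)\Delta_{ij}^\theta(w/q)]+O(s^2)$, with $w$ an independent copy of $w_{ij}$. Since $-1/\alpha=G^{(j)}_{ii}$ and $-1/\beta=G^{(i)}_{jj}$, formula \eqref{Delta} also gives
\[
\Delta_{ij}(y)=\log\big(1-|y|^2G^{(j)}_{ii}G^{(i)}_{jj}\big)+O\big(|y|(|X|+|\tilde X|)\big).
\]
The error is negligible by \eqref{Xbd}.

Superpose the graphs of $\bH$ and $\bH^\theta$. An edge is present in both with a shared weight with probability $\theta s$. It is present in just a specified one with probability $(1-\theta)s(1-s)$. It is present in both with independent weights with probability $(1-\theta)s^2$, which is negligible. Explore from $i$ and $j$ without using the edge $ij$, and apply \eqref{local}. This couples $(G_{ii}^{(j)},G_{jj}^{(i)})$ and its counterpart for $\bH^\theta$ with $(g_i,g_j)$ and $(g_i^\theta,g_j^\theta)$. The error tends to zero in $L^1$, uniformly in $i,j,\theta$.

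The logarithm above is $O(|y|)$, and it is $|y|^2$-Lipschitz in each resolvent entry, since these entries lie in $\ii[0,1]$. We thus obtain the first term of \eqref{Vn}. The other two terms are $O(s)=o(1)$.

\emph{Step 3: the covariance for $q\to\infty$.} We have
\[
G_{aa}-m_a=G_{aa}m_a\Big\{\xi_a(\bG^{(a)})+\sum_cv_{ac}(G_{cc}-m_c)+O(1/n)\Big\}.
\]
Since $K/\eta^2\le1/2$, Lemma \ref{l-quad} gives the first of the bounds
\begin{equation}\label{lln}
\max_a\|G_{aa}-m_a\|_{L^2}\le C/q,\qquad\max_a\|g_a-m_a\|_{L^2}\le C/q .
\end{equation}
The second follows in the same way from \eqref{rde}, whose sum has variance $O(q^{-2})$. By \eqref{lln} and Assumption \ref{a3}, $\mathscr V_n-\mathscr V_n^0\to0$.

Let $\bH'$ come from a copy of $\bY_n$ that shares the columns in a set $J$ and is otherwise independent. Let $\bV^J$ be $\bV$ with the entries that involve a column index outside $J$ set to zero. Write $\bG=(\bH-\zeta_1)^{-1}$, $\bG'=(\bH'-\zeta_2)^{-1}$ and $M=m(\zeta_1)m(\zeta_2)$. For a deterministic diagonal $\bD$ with $\|\bD\|\le1$,
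\[
(\bG\bD\bG')_{aa}=G_{aa}G'_{aa}\big(D_{aa}+\bh_a^*\bG^{(a)}\bD\bG'^{(a)}\bh_a'\big).
\]
The bracket is bounded in $L^2$. Use \eqref{lln}, average over $(\bh_a,\bh_a')$, and restore the index $a$ in the resolvents at a cost $O(1/n)$. The vector $W_a=\E(\bG\bD\bG')_{aa}$ then satisfies $W=M(\bD\mathbf 1+\bV^JW)+O(1/q)$, and $\|M\bV^J\|_\infty\le1/2$. Solving this equation with $\bD$ proportional to $\bD_a=\operatorname{diag}(v_{ad})_d$ gives
\begin{equation}\label{two}
\sum_{c,d}v_{ac}v_{ad}\,\E G_{cd}G'_{dc}=U_a^J+O\Big(\frac1{nq}\Big),\qquad U_a^J=\big[\bV(\bI-M\bV^J)^{-1}M\bV\big]_{aa}.
\end{equation}
The same estimate holds with the minors $\bG^{(a)}$ and $\bG'^{(a)}$.

The row block of $\bG^{(j)}$ is $\zeta\bQ_j$, and resolvents are symmetric when $\kappa=1$. So \eqref{qf} and \eqref{Psi}--\eqref{two} give, uniformly in $j$,
\[
\E\Psi_j(\bQ_j,\bQ_j')=q^2M_j\Big\{\sum_ik_{ij}M_i+(1+\kappa)U_j^{J_{j-1}}\Big\}+o(1),\qquad J_j=\{1,\dots,j\}.
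\]
By Schur's formula,
\[
\frac{\det(\bI-M\bV^{J_j})}{\det(\bI-M\bV^{J_{j-1}})}=1-M_jU_j^{J_{j-1}}=1+O(1/n).
\]
Telescoping gives $\sum_jM_jU_j^{J_{j-1}}=-\log\det(\bI-M\bV)+O(1/n)$. Since $M_iM_j=\gamma_{ij}(z_1)\gamma_{ij}(z_2)$, we conclude that $\nu_n(\ell_{z_1},\ell_{z_2})=\mathscr V_n^0+o(1)$.

\emph{Step 4: the mean.} Take $\zeta_1=\zeta_2=\zeta$, let $J$ contain all columns, and write $U_a$ for $U_a^J$. Differentiating \eqref{qve} gives $m'=(\bI-m^2\bV)^{-1}m^2\mathbf 1$. Differentiating \eqref{En} gives
\begin{equation}\label{Ehat}
\widehat{\mathscr E}_n=\sum_am_am_a'\Big\{\kappa U_a-(2+\kappa)\sum_cv_{ac}^2m_c^2\Big\}.
\end{equation}
This identity holds on all of $\C^+$. By Lemma \ref{l-stab}, $|U_a|\le K^2/(N\eta^2)$, so $|\widehat{\mathscr E}_n|\le C\eta^{-5}$. If $s\to0$, part (2) now follows from Theorem \ref{th-tree}. So assume that $q^2\asymp n$.

Let $x_a=\E G_{aa}$, $u_a=-1/\E A_a$ and $\delta_a=A_a-\E A_a$. The identity $G_{aa}=u_a+u_a^2\delta_a+u_a^2G_{aa}\delta_a^2$ gives $x_a=u_a+u_a^2\E G_{aa}\delta_a^2$. By Lemma \ref{l-var}, $\delta_a-\xi_a(\bG^{(a)})$ is $O(1/n)$ in $L^2$. The family $n|\xi_a|^2$ is uniformly integrable. Hence \eqref{qf}, \eqref{lln} and \eqref{two} give, uniformly in $a$,
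\[
x_a=u_a+m_a^3\Big\{(1+\kappa)U_a+\sum_ck_{ac}m_c^2\Big\}+o(1/n).
\]
Next, $\sum_cv_{ac}(G_{cc}-G^{(a)}_{cc})=G_{aa}\bh_a^*\bG^{(a)}\bD_a\bG^{(a)}\bh_a$ has mean $m_aU_a+o(1/n)$. Therefore
\[
u_a=-\frac1{\zeta+(\bV x)_a}-m_a^3U_a+o(1/n).
\]
Compare these two displays with \eqref{qve}. Since $K/\eta^2\le1/2$, we first get $\|x-m\|_\infty=O(1/n)$, and then
\[
\big[(\bI-m^2\bV)(x-m)\big]_a=m_a^3\Big\{\kappa U_a+\sum_ck_{ac}m_c^2\Big\}+o(1/n).
\]
Estimate \eqref{ind} below, with $k=r=l=1$, is proved independently of this subsection. It gives
\[
\big[(\bI-m^2\bV)(\E g-m)\big]_a=m_a^3\sum_c\E|h_{ac}|^4m_c^2+o(1/n).
\]
Subtract, and use the symmetry of the matrix $(\bI-m^2\bV)^{-1}m^2$. By \eqref{Ehat}, $\Phi_n-\widehat{\mathscr E}_n\to0$ at $\zeta$. Proposition \ref{p-main} and Lemma \ref{l-pair}(1) complete part (2).

\emph{Step 5: general test functions.} Both $\nu_n(\ell_{z_1},\ell_{z_2})$ and $\mathscr V_n$ are analytic and locally bounded on $(\C\setminus\R^+)^2$, uniformly in $n$. This follows from Lemmas \ref{l-stab} and \ref{l-var} and from the bound $|\log(1+r\Gamma_{ij})|\le r/\eta^2$, a consequence of \eqref{lap}. Vitali's theorem extends Steps 2 and 3 to all $z_1,z_2$. Montel's theorem gives the convergent subsequences.

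For $\eta\ge\eta_0$, the functions
\[
(\ell_{-\eta^2}^\sharp)''(x)=-(x-\ii\eta)^{-2}-(x+\ii\eta)^{-2}
\]
span a dense subspace of the even functions in $C_0(\R)$. Indeed, an even finite signed measure that annihilates them has a constant, and hence zero, Stieltjes transform. Let $f\in\cA_2$ be real with $|(f^\sharp)''|\le1$, and let $\delta\in(0,1)$ and $T\ge1$. Choose $f_0$ in the span of these $\ell_{-\eta^2}$ so that $(f_0^\sharp)''$ is uniformly within $\delta$ of $(f^\sharp)''\chi(\cdot/T)$. By Lemma \ref{l-var},
\[
\sup_n\nu_n(f-f_0,f-f_0)\le C\delta^2+\omega(T).
\]
This proves part (1), and the convergence and uniqueness in part (3). Lemma \ref{l-var} also gives the continuity of $\nu$. Theorem \ref{th-clt} is proved.

\emph{Step 6: the corollary.} We have $\alpha_{ij}(\ell_z)=\gamma_{ij}(z)$ and $|\alpha_{ij}(f)|\le\frac12\sup_{\mathcal I}|(f^\sharp)''|$. So the second formula of Corollary \ref{cor-cov} follows from Step 3 and the approximation in Step 5.

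For the first formula, use Lemma \ref{l-stab} to pass to a subsequence along which $\mathscr V_n^0\to\mathscr V$ locally uniformly on $(\C\setminus[0,\Lambda])^2$. Let $f_1,f_2\in C_c^\infty(\R)$ have almost analytic extensions $f_{1*},f_{2*}$ in the variable $z$. We have $(x-z)^{-1}=-\partial_z\ell_z(x)-1/z$, and Lemma \ref{l-var} bounds the variance for this function locally by a power of $1/|\Im z|$. The Helffer--Sj\"ostrand formula therefore gives
\[
\nu(f_1,f_2)=\frac1{\pi^2}\iint\bar\partial f_{1*}(z_1)\,\bar\partial f_{2*}(z_2)\,\partial_{z_1}\partial_{z_2}\mathscr V(z_1,z_2)\,\dd^2z_1\dd^2z_2 .
\]
By Green's formula, this vanishes if $f_1=0$ near $[0,\Lambda]$, and it equals the stated contour integral if both functions are analytic there. By the continuity of $\nu$, the first property extends to $\cA_2$. A cutoff then extends the second. \qed

\subsection{Proof of Theorem \ref{th-exp}}

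Put $\omega_n=\varepsilon+\max_{i,j}\E|w_{ij}|^{2k+2}\min(1,\varepsilon|w_{ij}|^2)$, which tends to zero. Write $O_l(t)$ for a quantity bounded by $Ct\,\eta^{-l}(1+\eta^{-1})^{C'}$ on $\C^+$, where $C'$ depends only on $k$ and $l$. Let $X^{(l)}=(\E g_a^l)_a$ and $u=-1/(\zeta+\bV X^{(1)})$.

\emph{Step 1: the tree solves \eqref{formal} approximately.} The sum in \eqref{rde} is the sum of the points of a Poisson process on the closed upper half-plane. Its intensity $\lambda$ is finite, with moments
\[
c_l=\int x^l\lambda(\dd x)=\varepsilon^{l-1}(\bV_lX^{(l)})_a\qquad(l\le k+1).
\]
Let $\Sigma_t$ be the corresponding sum with intensity $t\lambda$. Put $\phi_l(x)=(-\zeta-x)^{-l}$, $\Sigma_t'=\Sigma_t+(1-t)c_1$ and $P_l(t)=\E\phi_l(\Sigma_t')$. Then $P_l(0)=u_a^l$, $P_l(1)=X_a^{(l)}$, and
\begin{align*}
P_l'(t)&=\int\E\big[\phi_l(\Sigma_t'+x)-\phi_l(\Sigma_t')-x\phi_l'(\Sigma_t')\big]\lambda(\dd x)\\
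&=\sum_{l'=2}^{k+1}\binom{l+l'-1}{l'}c_{l'}P_{l+l'}(t)+O_{l+4}(\varepsilon^k\omega_n).
\end{align*}
Indeed, all arguments lie in the closed upper half-plane, so the Taylor remainder is at most $C\eta^{-l}(|x|/\eta)^{k+1}\min(1,|x|/\eta)$. Moreover, $|x|\le\varepsilon|w_{ij}|^2/\eta$, and $\lambda$ has mass $O(1/\varepsilon)$.

Each $c_{l'}$ carries at least one factor $\varepsilon$. Integrate in $t$ and iterate $k$ times. The $\beta$-fold time integral gives the factor $1/\beta!$. We find that $(X^{(l)})$ satisfies \eqref{formal}, with the terms of degree greater than $k$ in $\varepsilon$ deleted, up to an error $O_{l+4}(\varepsilon^k\omega_n)$.

\emph{Step 2: solving order by order.} By Lemma \ref{l-stab}(1), $\|(\bI-m^2\bV)^{-1}\|_\infty\le1+K/\eta^2$. Induction in \eqref{formal} then gives $x_r^{(l)}=O_{l+4}(1)$ for $1\le r\le k$. We claim that for $0\le r\le k$,
\begin{equation}\label{ind}
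X^{(l)}=m^l+\sum_{r'=1}^r\varepsilon^{r'}x^{(l)}_{r'}+O_{l+4}(\varepsilon^r\omega_n).
\end{equation}
Step 1 gives $X^{(l)}-u^l=O_{l+4}(\varepsilon)$. Lemma \ref{l-stab}(2), with $e=\bV(X^{(1)}-u)$, gives $u-m=O_5(\varepsilon)$. This proves the case $r=0$ and shows that $\delta=X^{(1)}-m$ is $O_5(\varepsilon)$.

For $r\ge1$, iterate the identity $u=m+um\bV\delta$ to get
\begin{equation}\label{uexp}
u=m+\sum_{r'=1}^rm^{r'+1}(\bV\delta)^{r'}+O_5(\varepsilon^{r+1}).
\end{equation}
Consequently,
\[
(\bI-m^2\bV)\delta=\sum_{r'=2}^rm^{r'+1}(\bV\delta)^{r'}+(X^{(1)}-u)+O_5(\varepsilon^{r+1}).
\]
By Step 1, each main term on the right contains either a factor $\varepsilon$ or at least two factors $\bV\delta$. So the expansions of order $r-1$ determine the right side up to $O_5(\varepsilon^r\omega_n)$. Its coefficients are those in the recursion that defines the formal solution. Inverting $\bI-m^2\bV$ gives \eqref{ind} for $l=1$. Then \eqref{uexp} and Step 1 give it for every $l$.

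Sum \eqref{ind} over $a$, with $l=1$ and $r=k$. By \eqref{sides} and Lemma \ref{l-pair}, this proves the expansion for a suitable $d(k)$, together with the boundedness of $\pi_n^{(r)}(f)$.

\emph{Step 3: the coefficients.} By the recursion and Lemma \ref{l-stab}(1), $\Phi_{n,r}$ is odd, analytic off $\mathcal I$, and real on $\R\setminus\mathcal I$. Since $x_1^{(1)}=(\bI-m^2\bV)^{-1}m^3\bV_2m^2$,
\[
\Phi_{n,1}=\sum_am_am_a'(\bV_2m^2)_a=\widehat F_{n,1}.
\]
As $\zeta\to\infty$, a term of \eqref{formal} with $\beta$ factors and degree $r_0$ in $\varepsilon$ has size $\zeta^{-l-2r_0-2\beta}$. By induction, $x_r^{(l)}=O(\zeta^{-l-2r-2})$. In $x_r^{(1)}$, this order is attained only by the term with $\beta=1$ and $l_1=r+1$, evaluated at $m$. Thus
\[
\Phi_{n,r}=-\zeta^{-2r-3}\,\frac2n\sum_{i,j}\E|w_{ij}|^{2r+2}+O(\zeta^{-2r-5}).
\]
In particular, $\Phi_{n,r}$ has the form required in Lemma \ref{l-pair}(3). That lemma and a residue at infinity give the remaining assertions. \qed

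\subsection{Proof of Theorem \ref{th-mi}}

Regard $B_n$ as a function of $\zeta$. By \eqref{rde},
\[
-\partial_\zeta\log(-\zeta g_a)=-\frac1\zeta-g_a-g_a\sum_x|h_x|^2g_x' .
\]
Adding a child of type $b$ with squared weight $r$ replaces $g_a$ by $g_a/(1-rg_ag_b)$. So the Mecke formula for Poisson processes gives
\[
\E\,g_a\sum_x|h_x|^2g'_x=s\sum_b\E\frac{rg_ag_b'}{1-rg_ag_b},
\]
where $b$ runs over the indices on the other side and $r$ is a copy of the corresponding $|w_{ij}|^2/q^2$. After summation over $a$, these terms cancel the derivative of the second sum in $B_n$. Hence $\partial_\zeta B_n=-\sum_a(\E g_a+1/\zeta)$. By \eqref{sides}, this is also the derivative of $p\int\ell_{\zeta^2}\,\dd\pi_{n,q}$. Both functions vanish as $\zeta\to\ii\infty$, so they agree.

For the lower bound on $\mathscr V_n$, we again pass to subsequences. Suppose that $q$ is bounded. Since $\E|1/g_a|\le\eta+K/\eta$, there is $c_0>0$ such that $\min(\Gamma_{ij},\Gamma^\theta_{ij})\ge c_0$ with probability at least $1/2$. So $\mathscr V_n$ is at least a constant times the average of $\E\min(|w_{ij}|^4,1)$, up to $o(1)$. This average is bounded below, by uniform integrability and the hypothesis on the profile.

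Suppose that $q\to\infty$. The $\gamma_{ij}(-\rho)$ are bounded below, and
\[
\mathscr V_n^0=\frac1{pn}\sum_{i,j}\big(\E|w_{ij}|^4-s\sigma_{ij}^4\big)\gamma_{ij}^2+\frac{(1+\kappa)q^2}p\sum_{k\ge3}\frac{\Tr\bA_n^k}k
\]
is a sum of nonnegative terms. If $s\le1/2$, the first sum is bounded below. If $s>1/2$, so is the term $k=4$, because $\Tr\bV^4\ge(N^{-1}\sum_{a,b}v_{ab})^4$.

The Gaussian approximation now follows from Theorem \ref{th-clt} and Lemma \ref{l-pair}(3). It is uniform in $R$ because the limit distribution is continuous. \qed

\end{document}
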